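\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,urlcolor=black,linkcolor=black,citecolor=black]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sgn}{\mathsf{sgn}}
\newcommand{\eps}{\varepsilon}

\title{Weighted Envy-Free and Efficient Allocations with Optimal Subsidy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
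We study how much money is needed to eliminate envy when indivisible items are divided among $n$ agents with additive valuations and unequal weights. With equal weights and item values at most one, a total subsidy of $n-1$ is known to suffice. For weighted envy-freeness (WEF), the known bounds for additive valuations grow either with the number of items or with the denominators of the weights.

Our first result removes both dependences. For weights $w_1\le\dots\le w_n$, a total subsidy of $B(\w)=n-1+\sum_{h<i}w_i/w_h$ always suffices. This holds for goods, chores and their mixtures, and the allocation can be chosen fractionally Pareto-optimal (fPO). Our second result shows that $B(\w)$ is exactly the right bound. It is optimal for every weight vector when fPO is required, and for almost every weight vector even when no efficiency is required. In particular, with equal weights the optimal subsidy for an envy-free and fPO allocation is $(n-1)(n+2)/2$.

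The proof of the bound $B(\w)$ uses a fixed-point argument. For goods, our third result is a strongly polynomial-time algorithm for a WEF+fPO outcome. Its subsidy is larger, but still depends only on $n$ and the ratios of the weights.
\end{abstract}

\section{Introduction}
Fair division asks how a set of items should be shared among agents who value them differently. The agents often have unequal claims. Partners own different stakes in a firm, heirs are left different fractions of an estate, and part-time staff owe different shares of a workload. Such claims are modeled by \textit{weights}, and the corresponding version of envy-freeness is \textit{weighted envy-freeness} (WEF): each agent should find her own share, per unit of weight, at least as good as the share of anybody else~\cite{cisz,suksompong}.

With \textit{indivisible} items, envy may be unavoidable. A natural remedy is to add a little money, called a \textit{subsidy}. Halpern and Shah~\cite{halpernshah} asked how much is needed when no single item is worth more than one dollar. For goods and equal weights, Brustle et al.~\cite{brustle} showed that one dollar per agent and $n-1$ dollars in total suffice, however many goods there are.

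Money does not repair every allocation. Consider two agents of equal weight and nine identical goods, each worth $1$ to agent $A_1$ and $1/2$ to agent $A_2$. If $A_1$ gets four goods and $A_2$ gets five, then $A_1$ must be paid at least one dollar more than $A_2$, and any such payment makes $A_2$ envious. With equal weights, one can always escape this situation by permuting the bundles. With unequal weights a permutation need not help, and this is what makes the weighted problem hard.

Klein Elmalem et al.~\cite{klein} gave the best known bounds for WEF with additive goods. For arbitrary weights, their total subsidy is proportional to the number $m$ of goods. For rational weights, written as coprime integers, it is at most the sum of the weights minus the smallest one. The second bound is independent of $m$, but it is very sensitive to the weights. For two agents it equals $1$ with weights $(1,1)$, it equals $1001$ with weights $(1000,1001)$, and it does not apply to weights $(1,\sqrt2)$. To the best of our knowledge, it has remained open whether a subsidy independent of $m$ suffices for all weights, and what the optimal subsidy is.

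A second question concerns efficiency. An allocation is Pareto-optimal (PO) if no reallocation of the items helps one agent and hurts none, and fractionally Pareto-optimal (fPO) if this remains true for fractional reallocations. The algorithms behind the $m$-independent bounds above guarantee neither. Giving each item to an agent who values it most is fPO and can be made WEF, but it may need a subsidy proportional to $m$. We are not aware of an earlier bound independent of $m$ for envy-free and PO outcomes under general additive valuations, even with equal weights.

In this paper, we answer both questions. For weights $w_1\le\dots\le w_n$, let
\[B(\w)=n-1+\sum_{1\le h<i\le n}\frac{w_i}{w_h}.\]
For the weights $(1000,1001)$ above, $B(\w)=2.001$. Our first result is:

\begin{result}
Every additive instance, with goods, chores or both, has an fPO allocation that can be made WEF with a total subsidy of at most $B(\w)$.
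\end{result}

Next, we show that this bound cannot be lowered.

\begin{result}
For every weight vector $\w$, no bound smaller than $B(\w)$ holds for WEF+fPO outcomes, even for goods. If the weights are linearly independent over $\mathbb Q$, then no smaller bound holds even for WEF alone.
\end{result}

Almost all weight vectors satisfy the last condition. For them, $B(\w)$ is the exact worst-case subsidy for WEF, and efficiency costs nothing extra. The proof of Result~1 does not give an efficient algorithm. For goods, we obtain one with a weaker guarantee. Let $W=\sum_i w_i$.

\begin{result}
For goods, a WEF+fPO outcome with total subsidy at most $2(n-1)(W/w_1)^2$ can be computed in strongly polynomial time.
\end{result}

Our starting point is the market method that Garg, Murhekar and Qin~\cite{gmq} developed for bivalued chores, following Barman et al.~\cite{bkv}. Prices certify efficiency and reduce envy to a comparison of the agents' spendings. The agents are arranged in an ordered list of groups, and the prices of a group are scaled together. In~\cite{gmq} the goal is to level the spendings. Here level spendings are of no use, since rounding can push them out of order, as it does in the example above. We instead keep the groups \textit{apart}, each in its own spending range, and let money pay for the distance between the ranges.

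\subsection{Further related work}
Envy-freeness with subsidies has been studied for monotone valuations~\cite{brustle,kawase}. Goko et al.~\cite{goko} combined it with truthfulness and maximum welfare for matroid rank valuations, and Narayan et al.~\cite{narayan} with approximately optimal Nash welfare. For the weaker notion of proportionality, Wu et al.~\cite{wzz} gave subsidy bounds, and Garg, Sharma and Wu~\cite{gsw} obtained weighted proportionality together with PO for chores by rounding a market equilibrium. Panchapakesan and Vaish~\cite{pv} related subsidies to randomized allocations, also with weights. Without money, relaxations of WEF are studied in~\cite{cisz} for goods and in~\cite{lltz,teh} for mixtures of goods and chores.

The closest earlier work is~\cite{klein}. Besides the bounds above, it characterizes the allocations that can be made WEF and treats several special classes of valuations. One of these is identical items, for which it gives a bound of the same form as $B(\w)$, along with lower-bound examples. Our lower bounds use the same phenomenon, namely that with identical items the bundle sizes must be ordered like the values. Result~1 says that general additive valuations are no worse than this special case.

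Several of our tools are borrowed. Mahara~\cite{mahara} found supporting prices for envy-freeness up to one chore by a fixed-point argument over the agents' multipliers. Barman and Verma~\cite{bv} applied this approach to mixtures of goods and chores, and Cookson et al.~\cite{csv} to balanced allocations. Our rounding lemma is a signed version of the roundings of Shmoys and Tardos~\cite{st} and Budish et al.~\cite{bckm}. The payments in Lemma~\ref{lem:subsidy} follow the classical formula for monotone single-parameter allocation rules~\cite{myerson}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Problem instance.}
An instance consists of a set $N=[n]$ of $n\ge2$ agents, a set $M=[m]$ of indivisible items, weights $0<w_1\le\dots\le w_n$, and values $v_{ij}\in[-1,1]$. Valuations are additive, so $v_i(S)=\sum_{j\in S}v_{ij}$. An item may be a good for some agents and a chore for others. We speak of a \textit{goods instance} if all $v_{ij}\ge0$. Scaling all weights by a common factor changes neither WEF nor $B(\w)$. We therefore \textit{assume throughout that $w_1=1$}, and write $W=\sum_iw_i$.

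\paragraph{Allocation.}
A \textit{fractional allocation} is a matrix $\y\in[0,1]^{n\times m}$ with $\sum_iy_{ij}=1$ for every item $j$. Agent $i$ values the share of agent $h$ at $v_i(\y_h)=\sum_jv_{ij}y_{hj}$. An \textit{allocation} $\x$ is a fractional allocation with entries in $\{0,1\}$, and we identify $\x_i$ with the set of items given to $i$. Thus all items must be allocated.

\paragraph{Fairness notion.}
An \textit{outcome} $(\x,\s)$ is an allocation together with subsidies $\s\in\R^n_{\ge0}$. It is WEF if for all $i,h\in N$,
\[\frac{v_i(\x_i)+s_i}{w_i}\ge\frac{v_i(\x_h)+s_h}{w_h}.\]
In terms of the subsidy rates $\sigma_i=s_i/w_i$, this reads
\begin{equation}\label{eq:wef}
\sigma_i-\sigma_h\ge\frac{v_i(\x_h)}{w_h}-\frac{v_i(\x_i)}{w_i}.
\end{equation}
The \textit{total subsidy} is $\sum_is_i$.

\paragraph{Pareto-optimality.}
An allocation $\x$ is fPO if there is no fractional allocation $\y$ with $v_i(\y_i)\ge v_i(\x_i)$ for all $i$ and strict inequality for some $i$. It is PO if there is no such integral allocation. As in~\cite{gsw}, efficiency refers to the items alone.\footnote{If a Pareto improvement may also move money, then only allocations of maximum total value are efficient, and these can require a subsidy proportional to $m$.}

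\paragraph{Markets.}
Given \textit{multipliers} $\lambda\in\R^n_{>0}$, the \textit{price} of item $j$ is $p_j=\max_i\lambda_iv_{ij}$. Prices may be negative. We say that $\lambda$ \textit{supports} a fractional allocation $\y$ if $y_{ij}>0$ implies $\lambda_iv_{ij}=p_j$. For goods this is the usual maximum bang-per-buck condition, with $1/\lambda_i$ in the role of the bang-per-buck ratio of agent $i$. If $\lambda$ supports an allocation $\x$, the \textit{spending rate} of agent $i$ is
\[\pi_i=\frac{\p(\x_i)}{w_i}=\frac{\lambda_iv_i(\x_i)}{w_i}.\]

\begin{lemma}\label{lem:market}
If $\lambda$ supports an allocation $\x$, then $\x$ is fPO, and for all $i,h\in N$,
\[\frac{v_i(\x_h)}{w_h}-\frac{v_i(\x_i)}{w_i}\le\frac{\pi_h-\pi_i}{\lambda_i}.\]
\end{lemma}
\begin{proof}
Every fractional allocation $\y$ satisfies $\sum_i\lambda_iv_i(\y_i)\le\sum_jp_j=\sum_i\lambda_iv_i(\x_i)$. The multipliers are positive, so $\y$ cannot dominate $\x$. The second claim follows from $\lambda_iv_i(\x_h)\le\p(\x_h)$ and $\lambda_iv_i(\x_i)=\p(\x_i)$.
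\end{proof}

The next definition takes the place of price envy-freeness when money is available.

\begin{definition}[Ordered spending]
Let $\lambda$ support an allocation $\x$. The pair $(\x,\lambda)$ is \textit{ordered} if $\lambda_h<\lambda_i$ implies $\pi_h\ge\pi_i$.
\end{definition}

Agents with equal multipliers are not constrained relative to each other. If $(\x,\lambda)$ is ordered, we can list the agents as $i_1,\dots,i_n$ so that the multipliers weakly increase and the spending rates weakly decrease.

\begin{lemma}\label{lem:subsidy}
Let $(\x,\lambda)$ be ordered, with the agents listed as above. Define
\begin{equation}\label{eq:sigma}
\sigma_{i_1}=0,\qquad \sigma_{i_{k+1}}=\sigma_{i_k}+\frac{\pi_{i_k}-\pi_{i_{k+1}}}{\lambda_{i_{k+1}}}\quad(1\le k<n),
\end{equation}
and let $s_i=w_i\sigma_i$. Then $\s\ge0$ and $(\x,\s)$ is WEF.
\end{lemma}
\begin{proof}
The increments in \eqref{eq:sigma} are non-negative, so $\s\ge0$. Let $h$ precede $i$ in the list. Then $\sigma_i-\sigma_h$ is a sum of increments whose numerators are non-negative and add up to $\pi_h-\pi_i$, and whose denominators lie in $[\lambda_h,\lambda_i]$. Hence
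\[\frac{\pi_h-\pi_i}{\lambda_i}\le\sigma_i-\sigma_h\le\frac{\pi_h-\pi_i}{\lambda_h}.\]
By Lemma~\ref{lem:market}, the left inequality gives \eqref{eq:wef} for $i$ towards $h$, and the right one gives it for $h$ towards $i$.
\end{proof}

\section{WEF+fPO outcome with optimal subsidy}\label{sec:main}
This section proves our main theorem.

\begin{theorem}\label{thm:main}
Every instance has a WEF outcome $(\x,\s)$ in which $\x$ is fPO,
\[\sum_{i\in N}s_i\le B(\w),\qquad\text{and}\qquad s_i\le w_i\sum_{h\in N}\frac1{w_h}\quad\text{for all }i\in N.\]
\end{theorem}

The proof of the rounding lemma is given in Appendix~\ref{app:main}.

\subsection{Overview of the proof}
By Lemmas~\ref{lem:market} and~\ref{lem:subsidy}, we need an ordered pair $(\x,\lambda)$ in which consecutive spending rates are close. We obtain it by rounding a fractional allocation.

Rounding leaves the value of each agent $i$ uncertain by one unit. Her spending rate is therefore only known to lie in a \textit{window} of length $\lambda_i/w_i$. We arrange these windows one below the other, in increasing order of the multipliers. The pair is then ordered however the rounding turns out. Moreover, \eqref{eq:sigma} divides each drop in spending by a multiplier, so crossing the window of agent $h$ raises the subsidy rate by at most $1/w_h$. Each agent $i$ crosses her own window and those above it, and summing the resulting costs $w_i/w_h$ gives $B(\w)$.

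The difficulty is that the lengths and the order of the windows depend on the multipliers, which in turn determine who may receive which item. We resolve this circularity by a fixed point. Agents whose multipliers are tied at the fixed point form a group and share one spending range.

\subsection{Rounding a fractional allocation}
For a fractional allocation $\y$, an agent $i$ and $\theta\in[0,1)$, let
\[q_i(\y,\theta)=\sum_{j:\,|v_{ij}|>\theta}\sgn(v_{ij})\,y_{ij}.\]
This counts the goods minus the chores of agent $i$ whose magnitude exceeds $\theta$. Note that $v_i(\y_i)=\int_0^1q_i(\y,\theta)\,d\theta$. Define
\[L_i(\y)=\int_0^1\big(\lceil q_i(\y,\theta)\rceil-1\big)\,d\theta,\qquad U_i(\y)=\int_0^1\lfloor q_i(\y,\theta)\rfloor\,d\theta.\]
Every real number $q$ satisfies $q-1\le\lceil q\rceil-1\le\lfloor q\rfloor\le q$. Hence
\begin{equation}\label{eq:LU}
v_i(\y_i)-1\le L_i(\y)\le U_i(\y)\le v_i(\y_i).
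\end{equation}

\begin{restatable}{lemma}{rounding}\label{lem:rounding}
If $\lambda$ supports a fractional allocation $\y$, then $\lambda$ supports an allocation $\x$ with
\[U_i(\y)\le v_i(\x_i)\le L_i(\y)+1\qquad\text{for all }i\in N.\]
Given $\y$ and $\lambda$, such an allocation can be computed in strongly polynomial time.
\end{restatable}

Thus \textit{every} number $\tau_i\in[L_i(\y),U_i(\y)]$ satisfies $\tau_i\le v_i(\x_i)\le\tau_i+1$, and can serve as the lower end of a unit window for the value of agent $i$.

The function $q_i(\y,\cdot)$ is a step function whose breakpoints do not depend on $\y$. So $U_i$ is a finite non-negative combination of floors of linear functions of $\y$, and is upper semicontinuous. In the same way, $L_i$ is lower semicontinuous. The correspondence $\y\mapsto[L_i(\y),U_i(\y)]$ therefore has a closed graph.

\subsection{Obtaining the groups}
To handle ties between multipliers, we use fractional orders.

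\begin{definition}[Fractional order]
A \textit{fractional order} is a matrix $o\in[0,1]^{n\times n}$ with $o_{ii}=1$ for all $i$, and $o_{ih}+o_{hi}=1$ for all $i\ne h$. It is \textit{consistent} with $\lambda$ if $o_{ih}=1$ whenever $\lambda_h<\lambda_i$.
\end{definition}

One may read $o_{ih}$ as the fraction of the window of $h$ that lies above the lower end of the window of $i$. Fix $\eta\in(0,1]$. We stretch the space reserved for each window by the factor $1+\eta$, which will keep the multipliers away from zero.

\begin{lemma}\label{lem:fixed}
There are multipliers $\lambda\in\R^n_{>0}$, a fractional allocation $\y$ supported by $\lambda$, numbers $\tau_i\in[L_i(\y),U_i(\y)]$, and a fractional order $o$ consistent with $\lambda$, such that the quantity
\begin{equation}\label{eq:T}
T_i=\frac{\lambda_i\tau_i}{w_i}+(1+\eta)\sum_{h\in N}o_{ih}\frac{\lambda_h}{w_h}
\end{equation}
is the same for all agents $i$.
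\end{lemma}
\begin{proof}
Let $\eps=\eta/(3n(m+n)w_n)$, and note that $\eps<1/n$. Let $\Delta$ be the set of vectors $\lambda$ with $\sum_i\lambda_i=1$ and $\lambda_i\ge\eps$ for all $i$. Consider the set $K$ of tuples $(\lambda,\y,\tau,o)$ in which $\lambda\in\Delta$, $\y$ is a fractional allocation, $\tau\in[-m-1,m]^n$, and $o$ is a fractional order. This set is non-empty, compact and convex. Given a tuple in $K$, compute $T_1,\dots,T_n$ by \eqref{eq:T}, and map the tuple to the set of all $(\lambda',\y',\tau',o')\in K$ such that:
\begin{enumerate}
\item[(i)] $\lambda'$ minimizes $\sum_i\lambda'_iT_i$ over $\Delta$;
\item[(ii)] $\lambda$ supports $\y'$;
\item[(iii)] $\tau'_i\in[L_i(\y),U_i(\y)]$ for all $i$;
\item[(iv)] $o'$ is consistent with $\lambda$.
\end{enumerate}
Each condition describes a non-empty convex set; for (iii) we use \eqref{eq:LU}. Each also has a closed graph. For (i) this follows from the continuity of the $T_i$, and for (iii) it was noted above. For (ii) and (iv), observe that a strict inequality $y'_{ij}>0$ or $\lambda_h<\lambda_i$ at the limit of a sequence also holds for all but finitely many of its terms. By Kakutani's theorem~\cite{kakutani}, there is a fixed point $(\lambda,\y,\tau,o)$.

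Suppose that $T_i>\min_kT_k$ for some agent $i$. Then $\lambda_i=\eps$ by (i). By consistency, $o_{ih}>0$ implies $\lambda_h\le\eps$. Since $\tau_i\le m$ and all weights are at least $1$, we get
\[T_i\le\eps m+2\eps n.\]
Let $b$ be an agent with the largest multiplier. Then $\lambda_b\ge1/n>\eps$, so $T_b=\min_kT_k$ by (i). Every price satisfies $p_j\ge\lambda_iv_{ij}\ge-\eps$, and hence $\lambda_bv_b(\y_b)=\sum_jp_jy_{bj}\ge-\eps m$. Using $\tau_b\ge v_b(\y_b)-1$ and keeping only the term $h=b$ of the sum in \eqref{eq:T}, we obtain
\[T_b\ge\frac{\lambda_bv_b(\y_b)-\lambda_b+(1+\eta)\lambda_b}{w_b}\ge\frac{\eta}{nw_n}-\eps m.\]
By the choice of $\eps$ we have $\eta/(nw_n)>2\eps(m+n)$. Thus $T_b>T_i$, a contradiction.
\end{proof}

Fix a tuple as in Lemma~\ref{lem:fixed}, and let $T$ be the common value of the $T_i$. Let $\x$ be the allocation obtained from $\y$ by Lemma~\ref{lem:rounding}, and let $\pi_i$ be its spending rates. We call $D_i=T-\pi_i$ the \textit{depth} of agent $i$.

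Let $\mu_1<\dots<\mu_R$ be the distinct multipliers. They partition the agents into \textit{groups} $N_r=\{i:\lambda_i=\mu_r\}$. Define
\[S_0=0,\qquad S_r=S_{r-1}+(1+\eta)\,\mu_r\sum_{h\in N_r}\frac1{w_h}\quad(1\le r\le R).\]
We now show that the depths of group $N_r$ lie in the range $[S_{r-1},S_r]$.

\begin{lemma}\label{lem:groups}
Every agent $i\in N_r$ satisfies
\[S_{r-1}\le D_i\le S_{r-1}+(1+\eta)\,\mu_r\sum_{h\in N_r}\frac{o_{ih}}{w_h}\le S_r.\]
In particular, $(\x,\lambda)$ is ordered.
\end{lemma}
\begin{proof}
By consistency, $o_{ih}=1$ for agents $h$ of earlier groups and $o_{ih}=0$ for agents of later groups. So \eqref{eq:T} gives
\[T-\frac{\lambda_i\tau_i}{w_i}=S_{r-1}+(1+\eta)\,\mu_r\sum_{h\in N_r}\frac{o_{ih}}{w_h}.\]
Since $\tau_i\le v_i(\x_i)\le\tau_i+1$, the depth $D_i$ is at most this quantity, and at least this quantity minus $\mu_r/w_i$. The term $h=i$ of the sum is at least $\mu_r/w_i$, so $D_i\ge S_{r-1}$. The last inequality in the statement holds because $o_{ih}\le1$.

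If $h\in N_{r'}$ and $i\in N_r$ with $r'<r$, then $D_h\le S_{r'}\le S_{r-1}\le D_i$. This means $\pi_h\ge\pi_i$.
\end{proof}

\subsection{Bounding the subsidy}
Let $\s$ be the subsidies that Lemma~\ref{lem:subsidy} assigns to $(\x,\lambda)$.

\begin{lemma}\label{lem:bound}
The subsidies satisfy $\sum_is_i\le(1+\eta)B(\w)$, and $s_i\le(1+\eta)\,w_i\sum_ho_{ih}/w_h$ for every agent $i$.
\end{lemma}
\begin{proof}
Define a step function on $(0,S_R]$ by $\mu(z)=\mu_r$ for $z\in(S_{r-1},S_r]$. By Lemma~\ref{lem:groups}, we have $\mu(z)\le\lambda_i$ whenever $0<z\le D_i$. The depths are non-negative and weakly increase along the list $i_1,\dots,i_n$. Hence
\[\sigma_{i_{k+1}}-\sigma_{i_k}=\frac{D_{i_{k+1}}-D_{i_k}}{\lambda_{i_{k+1}}}\le\int_{D_{i_k}}^{D_{i_{k+1}}}\frac{dz}{\mu(z)}.\]
Summing these inequalities and applying Lemma~\ref{lem:groups} again, we find for $i\in N_r$ that
\[\sigma_i\le\int_0^{D_i}\frac{dz}{\mu(z)}\le(1+\eta)\Bigg(\sum_{r'<r}\sum_{h\in N_{r'}}\frac1{w_h}+\sum_{h\in N_r}\frac{o_{ih}}{w_h}\Bigg)=(1+\eta)\sum_{h\in N}\frac{o_{ih}}{w_h}.\]
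This is the individual bound. For the total, recall that $w_h\le w_i$ when $h<i$, so
\[\sum_{i,h\in N}o_{ih}\frac{w_i}{w_h}=n+\sum_{h<i}\Big(o_{ih}\frac{w_i}{w_h}+o_{hi}\frac{w_h}{w_i}\Big)\le n+\sum_{h<i}\frac{w_i}{w_h}=B(\w)+1.\]
Agent $i_1$ receives no subsidy, and the terms with $i=i_1$ contribute at least $o_{i_1i_1}=1$ to the left-hand side. Leaving them out gives $\sum_is_i\le(1+\eta)B(\w)$.
\end{proof}

\subsection{Completing the proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta\in(0,1]$. Lemmas~\ref{lem:fixed}, \ref{lem:rounding} and~\ref{lem:groups} give an ordered pair $(\x,\lambda)$. The allocation $\x$ is fPO by Lemma~\ref{lem:market}. By Lemmas~\ref{lem:subsidy} and~\ref{lem:bound}, it can be made WEF with subsidies that satisfy the bounds of the theorem up to the factor $1+\eta$.

There are finitely many allocations, so a single allocation $\x$ arises for a sequence of values of $\eta$ tending to $0$. The corresponding subsidy vectors are bounded, and so have a limit point $\s\ge0$. The WEF conditions are weak linear inequalities in the subsidies. Therefore $(\x,\s)$ is WEF and satisfies the stated bounds.
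\end{proof}

With equal weights, Theorem~\ref{thm:main} gives an envy-free and fPO outcome with a subsidy of at most $n$ per agent and $(n-1)(n+2)/2$ in total. In general, $B(\w)\le(n-1)W$.

\section{Matching lower bounds}\label{sec:lower}
We now prove our second result.

\begin{theorem}\label{thm:lower}
Let $\w$ be a weight vector and let $\xi>0$.
\begin{enumerate}
\item[(i)] If $w_1,\dots,w_n$ are linearly independent over $\mathbb Q$, there is an instance with identical goods in which every WEF outcome has total subsidy more than $B(\w)-\xi$.
\item[(ii)] For arbitrary $\w$, there is a goods instance in which every WEF outcome with an fPO allocation has total subsidy more than $B(\w)-\xi$.
\end{enumerate}
\end{theorem}

\subsection{Describing the approach}
In both constructions each good has a \textit{size}, and agent $i$ values goods at essentially $a_i$ times their size, where $a_1>\dots>a_n$. Then WEF forces the bundle sizes per unit of weight to be essentially decreasing. We arrange that the size of each bundle can only change in unit steps, and that these steps are aligned as badly as possible.

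Fix $\gamma\in(0,1/2]$, and set
\[a_i=1-\frac{\gamma i}{n},\qquad\delta=\frac{\gamma^2}{4n},\qquad c_i=\sum_{h=2}^i\Big(\frac1{w_h}-2\gamma\Big).\]
In particular $c_1=0$. We call a vector $\hat z\in\R^n$ a \textit{staircase} if the numbers $\hat d_i=\hat z_i/w_i$ satisfy
\begin{equation}\label{eq:stair}
\frac1{w_i}-3\gamma\le\hat d_{i-1}-\hat d_i\le\frac1{w_i}-\gamma\qquad(2\le i\le n).
\end{equation}

\begin{lemma}\label{lem:stair}
Let $\hat z$ be a staircase and $(\x,\s)$ a WEF outcome. Suppose there are numbers $z_1,\dots,z_n$ such that:
\begin{enumerate}
\item[(a)] $z_i-\hat z_i\in\Z$ for all $i$, and $\sum_iz_i=\sum_i\hat z_i+1$;
\item[(b)] $v_i(\x_i)=a_iz_i$ and $v_i(\x_h)\ge a_iz_h-\delta$ for all $i,h\in N$.
\end{enumerate}
Then $\sum_is_i\ge(1-\gamma)\big(B(\w)-3\gamma nW\big)-\delta W$.
\end{lemma}
\begin{proof}
Let $d_i=z_i/w_i$. By \eqref{eq:wef}, (b) and $w_h\ge1$, we have
\begin{equation}\label{eq:low}
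\sigma_i-\sigma_h\ge a_i(d_h-d_i)-\delta\qquad\text{for all }i,h\in N.
\end{equation}
Adding this inequality for the pairs $(i,i-1)$ and $(i-1,i)$ gives $(\gamma/n)(d_i-d_{i-1})\le2\delta$. Thus $d_i\le d_{i-1}+\gamma/2$.

We claim that $z_1\ge\hat z_1+1$. Otherwise $z_1\le\hat z_1$ by (a). Whenever $z_{i-1}\le\hat z_{i-1}$, inequality \eqref{eq:stair} gives
\[d_i\le\hat d_{i-1}+\frac\gamma2<\hat d_i+\frac1{w_i}.\]
So $z_i<\hat z_i+1$, and hence $z_i\le\hat z_i$. By induction this holds for all $i$, which contradicts $\sum_iz_i=\sum_i\hat z_i+1$. The claim follows.

Since $w_1=1$, we have $d_1\ge\hat d_1+1$. Using (a) and \eqref{eq:stair},
\begin{align*}
\sum_iw_i(d_1-d_i)&=Wd_1-\sum_iz_i\ge W-1+\sum_iw_i(\hat d_1-\hat d_i)\\
&\ge\sum_{i=2}^n\frac{w_i}{w_1}+\sum_{i=2}^n\sum_{h=2}^i\frac{w_i}{w_h}-3\gamma nW=B(\w)-3\gamma nW.
\end{align*}
Finally, $\sigma_i\ge(1-\gamma)(d_1-d_i)-\delta$ for every $i$. If $d_1\ge d_i$, this follows from \eqref{eq:low} with $h=1$, as $\sigma_1\ge0$ and $a_i\ge1-\gamma$. Otherwise it follows from $\sigma_i\ge0$. Multiplying by $w_i$ and summing over $i$ proves the lemma.
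\end{proof}

The bound in Lemma~\ref{lem:stair} tends to $B(\w)$ as $\gamma\to0$. From now on, we take $\gamma$ small enough that it exceeds $B(\w)-\xi$.

\subsection{Obtaining the instances}
\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
The numbers $1,w_2,\dots,w_n$ are linearly independent over $\mathbb Q$. Kronecker's theorem~\cite[Chapter XXIII]{hw} states that the vectors $(Aw_2,\dots,Aw_n)$ modulo $1$ then come arbitrarily close to any given point, for arbitrarily large integers $A$. So we can choose an integer $A\ge\max_ic_i+1$ such that, for every $i\ge2$, the number $w_i(A-c_i)$ is within $\gamma/2$ of an integer $\hat z_i$. Put $\hat z_1=A$. All $\hat z_i$ are positive, and $|\hat d_i-(A-c_i)|\le\gamma/2$ for all $i$. Hence $\hat z$ is a staircase.

Take $\sum_i\hat z_i+1$ identical goods, each worth $a_i$ to agent $i$. Every allocation satisfies (a) and (b) with $z_i=|\x_i|$, so Lemma~\ref{lem:stair} applies to every WEF outcome.
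\end{proof}

For arbitrary weights, an integral staircase need not exist. We therefore give each agent a special good that supplies the fractional part of her bundle, and let fPO keep this good in place.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Let $\hat z_i=w_i(A-c_i)$, which is a staircase for every real $A$. Choose $A$ so large that all $\hat z_i$ are positive and
\[Z:=\sum_i\hat z_i+1>4W\big(n+B(\w)\big).\]
Write $\hat z_i=k_i+f_i$ with an integer $k_i\ge0$ and $f_i\in(0,1]$. The instance has two kinds of goods:
\begin{itemize}
\item There are $\sum_ik_i+1$ \textit{common} goods of size $1$. Each is worth $a_h$ to every agent $h$.
\item For each agent $i$, there is a \textit{special} good $g_i$ of size $f_i$. It is worth $a_if_i$ to agent $i$, and $(1-\delta)a_hf_i$ to every agent $h\ne i$.
\end{itemize}
The total size is $Z$. Let $(\x,\s)$ be a WEF outcome with $\x$ fPO, and let $z_i$ be the total size of $\x_i$.

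Suppose first that some agent $i$ has no common good. Then $v_i(\x_i)\le n$. Some agent $h$ has $z_h/w_h\ge Z/W$, and agent $i$ values every good at no less than a quarter of its size. So WEF gives $(n+s_i)/w_i\ge Z/(4W)$. As $w_i\ge1$, it follows that $s_i>B(\w)$, and we are done.

Now suppose that every agent has a common good. If $g_i$ belonged to an agent $h\ne i$, then $h$ could hand $g_i$ to $i$ in exchange for a fraction $(1-\delta)f_i$ of a common good. Agent $h$ would be indifferent and agent $i$ would gain $\delta a_if_i>0$, contradicting fPO. Thus $g_i\in\x_i$ for every $i$, which gives (a). Moreover, $v_i(\x_i)=a_iz_i$, and $v_i(\x_h)=a_i(z_h-\delta f_h)\ge a_iz_h-\delta$ for $h\ne i$. This gives (b), and Lemma~\ref{lem:stair} completes the proof.
\end{proof}

\section{Computing a WEF+fPO outcome for goods}\label{sec:algo}
We turn to our third result. Here the input numbers are rational, and $w_1=1$ as before.

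\begin{theorem}\label{thm:algo}
Given a goods instance, Algorithm~\ref{alg:goods} computes in strongly polynomial time a WEF outcome $(\x,\s)$ in which $\x$ is fPO and $\sum_is_i\le2(n-1)W^2$.
\end{theorem}

\subsection{Describing the approach}
We let an ordinary Fisher market separate the groups for us. For each pair of agents, we add a \textit{dummy good} that only these two agents want, and that they value equally. In equilibrium, the agent with the larger multiplier buys it. Agents with larger multipliers therefore have less money left for real goods, and the difference is large enough to survive rounding.

We use the following standard facts. Consider a Fisher market with linear utilities and positive budgets, in which every agent values some good and every good is valued by some agent. Then there are positive prices and a fractional allocation of all goods in which each agent spends exactly her budget, and buys only goods that maximize her ratio of value to price. Such an \textit{equilibrium} can be computed in strongly polynomial time~\cite{orlin}. If $\lambda_i$ is the reciprocal of the maximum ratio of agent $i$, then the price of each good $j$ is $\max_i\lambda_iv_{ij}$, and $\lambda$ supports the equilibrium allocation.

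\begin{algorithm}[ht]
\caption{Computing a WEF+fPO outcome for goods}\label{alg:goods}
\textbf{Input:} Goods instance with $v_{ij}\in[0,1]$ and weights $1=w_1\le\dots\le w_n$\\
\textbf{Output:} An allocation $\x$ and subsidies $\s$
\begin{algorithmic}[1]
\State Set aside the goods that all agents value at $0$
\For{each pair $\{i,h\}$ of distinct agents}
\State Add a dummy good $g_{\{i,h\}}$, worth $2w_iw_h$ to $i$ and $h$, and $0$ to all others
\EndFor
\State $(\y,\lambda)\gets$ equilibrium of the Fisher market with budgets $w_1,\dots,w_n$
\State Delete the dummy goods from $\y$, and give the goods set aside to agent $1$
\State $\x\gets$ rounding of $\y$ \Comment{Lemma~\ref{lem:rounding}}
\State List the agents by increasing $\lambda_i$, breaking ties by decreasing $\pi_i$
\State Compute $\sigma$ by \eqref{eq:sigma}, and set $s_i\gets w_i\sigma_i$ for all $i$
\State \Return $(\x,\s)$
\end{algorithmic}
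\end{algorithm}

\subsection{Analysis of Algorithm~\ref{alg:goods}}
The goods set aside in Line 1 have price $0$, so $\lambda$ still supports $\y$ after Line 5. Hence it supports $\x$.

\begin{lemma}\label{lem:dummy}
The pair $(\x,\lambda)$ is ordered. Moreover, $(\pi_h-\pi_i)/\lambda_i\le2W$ whenever $\lambda_h\le\lambda_i$.
\end{lemma}
\begin{proof}
For $h\ne i$, let $o_{ih}$ be the fraction of $g_{\{i,h\}}$ bought by agent $i$. Only $i$ and $h$ can buy this good. We have $o_{ih}=1$ if $\lambda_i>\lambda_h$, and $o_{ih}=0$ if $\lambda_i<\lambda_h$. Let $Y_i=\sum_{h\ne i}o_{ih}w_h$. Agent $i$ spends $2\lambda_iw_iY_i$ on dummy goods, so her spending on real goods is $\lambda_iv_i(\y_i)=w_i(1-2\lambda_iY_i)$. By Lemma~\ref{lem:rounding} and \eqref{eq:LU}, we have $|v_i(\x_i)-v_i(\y_i)|\le1$. Since $w_i\ge1$, we can write
\[\pi_i=1-\lambda_iE_i,\qquad\text{where}\qquad 2Y_i-1\le E_i\le2Y_i+1.\]

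Suppose $\lambda_h<\lambda_i$, and let $Q\ge1$ be the total weight of the agents with multiplier at most $\lambda_h$. Then $Y_i\ge Q$ and $Y_h\le Q-w_h\le Q-1$. Hence $E_i\ge2Q-1\ge E_h$ and $E_i>0$. It follows that $\lambda_iE_i\ge\lambda_hE_i\ge\lambda_hE_h$, that is, $\pi_i\le\pi_h$. So the pair is ordered.

For the second claim, note that $E_h\ge-1$ and $E_i\le2(W-1)+1$. Thus for $\lambda_h\le\lambda_i$,
\[\frac{\pi_h-\pi_i}{\lambda_i}=E_i-\frac{\lambda_h}{\lambda_i}E_h\le E_i+1\le2W.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
By Lemmas~\ref{lem:market}, \ref{lem:subsidy} and~\ref{lem:dummy}, the output is WEF and $\x$ is fPO. Each increment in \eqref{eq:sigma} is at most $2W$. So $\sigma_i\le2(n-1)W$ for all $i$, and $\sum_is_i\le2(n-1)W^2$. The algorithm solves one Fisher market with at most $m+\binom n2$ goods and performs one rounding. Both take strongly polynomial time.
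\end{proof}

\subsection{Example}
We return to the two agents of weight $1$ and the nine identical goods, each worth $1$ to $A_1$ and $1/2$ to $A_2$. The usual equilibrium gives each agent $4.5$ goods. One of its two roundings gives five goods to $A_2$, and we saw that no subsidy repairs this allocation.

Algorithm~\ref{alg:goods} adds one dummy good, worth $2$ to both agents. The equilibrium multipliers are $\lambda_1=2/13$ and $\lambda_2=4/13$. Each real good costs $2/13$ and the dummy good costs $8/13$. Agent $A_1$ buys $6.5$ real goods, while $A_2$ buys the dummy good and $2.5$ real goods. Now both roundings are ordered:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$(|\x_1|,|\x_2|)$ & $\pi_1$ & $\pi_2$ & $(s_1,s_2)$\\
\hline
$(6,3)$ & $12/13$ & $6/13$ & $(0,\,3/2)$\\
\hline
$(7,2)$ & $14/13$ & $4/13$ & $(0,\,5/2)$\\
\hline
\end{tabular}
\end{center}
In either case $A_2$ is indifferent between the two shares, and $A_1$ strictly prefers her own.

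\section{Discussion}
We showed that a subsidy of $B(\w)$ suffices for a WEF+fPO outcome with additive goods and chores. The bound is optimal for every weight vector, and for almost every weight vector it remains optimal without the efficiency requirement.

Three questions remain open. First, can the bound $B(\w)$ be attained in polynomial time? Our algorithm has a larger subsidy and handles only goods. Second, for special weights WEF alone can be cheaper than $B(\w)$, as the bound $n-1$ for goods with equal weights shows, and we have not determined the optimal subsidy for each rational weight vector. Third, the proof of Theorem~\ref{thm:lower}(ii) uses a fractional exchange. With equal weights, it would be interesting to know whether asking for PO in place of fPO brings the total subsidy down from quadratic to linear in $n$.

\appendix
\section{Missing Proof from Section~\ref{sec:main}}\label{app:main}
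\rounding*
\begin{proof}
Since $\lambda$ supports $\y$, we have $\sgn(v_{ij})=\sgn(p_j)$ whenever $y_{ij}>0$. An item with $p_j=0$ is worth $0$ to every agent who holds a part of it. We give it to any such agent, and it contributes to no $q_i$. We round the other items using a circulation in which flows may be negative.

The network has a hub, and a node for each item $j$ with $p_j\ne0$. For each agent $i$, let $\theta_{i1}>\dots>\theta_{i\ell_i}$ be the distinct positive values of $|v_{ij}|$ among the items with $y_{ij}>0$, and add nodes $(i,1),\dots,(i,\ell_i)$. The arcs and their flows are:
\begin{itemize}
\item an arc from the hub to each item $j$, with flow $\sgn(p_j)$;
\item an arc from item $j$ to $(i,k)$ whenever $y_{ij}>0$ and $|v_{ij}|=\theta_{ik}$, with flow $\sgn(p_j)y_{ij}$;
\item an arc from $(i,k)$ to $(i,k+1)$, or to the hub if $k=\ell_i$, with flow $\sum_{j:\,|v_{ij}|\ge\theta_{ik}}\sgn(v_{ij})y_{ij}$.
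\end{itemize}
Flow is conserved at every node. Bound the flow on each arc below by its floor and above by its ceiling. A feasible circulation problem with integer bounds has an integral solution, which can be found in strongly polynomial time~\cite{schrijver}. Take such a solution.

The arc into item $j$ still carries $\sgn(p_j)$, and each arc out of $j$ carries $0$ or $\sgn(p_j)$. So exactly one outgoing arc has non-zero flow. Give $j$ to the agent at the head of this arc. The resulting allocation $\x$ has $x_{ij}=1$ only if $y_{ij}>0$, so $\lambda$ supports it.

Set $\theta_{i,\ell_i+1}=0$. For $\theta\in[\theta_{i,k+1},\theta_{ik})$, the arc leaving $(i,k)$ carries $q_i(\y,\theta)$ in the original circulation. By flow conservation, it carries $q_i(\x,\theta)$ in the integral one. For $\theta\ge\theta_{i1}$, both quantities are $0$. Hence for all $\theta\in[0,1)$,
\[\lfloor q_i(\y,\theta)\rfloor\le q_i(\x,\theta)\le\lceil q_i(\y,\theta)\rceil.\]
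Integrating over $\theta$ gives $U_i(\y)\le v_i(\x_i)\le L_i(\y)+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bkv} S. Barman, S. K. Krishnamurthy, and R. Vaish. Finding fair and efficient allocations. In \emph{ACM Conference on Economics and Computation (EC)}, 2018.

\bibitem{bv} S. Barman and P. Verma. Introspectively envy-free and efficient allocation of indivisible mixed manna. arXiv:2509.18673, 2025.

\bibitem{brustle} J. Brustle, J. Dippel, V. V. Narayan, M. Suzuki, and A. Vetta. One dollar each eliminates envy. In \emph{ACM Conference on Economics and Computation (EC)}, 2020.

\bibitem{bckm} E. Budish, Y.-K. Che, F. Kojima, and P. Milgrom. Designing random allocation mechanisms: Theory and applications. \emph{American Economic Review}, 103(2), 2013.

\bibitem{cisz} M. Chakraborty, A. Igarashi, W. Suksompong, and Y. Zick. Weighted envy-freeness in indivisible item allocation. \emph{ACM Transactions on Economics and Computation}, 9(3), 2021.

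\bibitem{csv} B. Cookson, N. Shah, and P. Verma. Fair and efficient balanced allocations for additive valuations. arXiv:2608.06325, 2026.

\bibitem{gmq} J. Garg, A. Murhekar, and J. Qin. Fair and efficient allocations of chores under bivalued preferences. In \emph{AAAI Conference on Artificial Intelligence}, 2022.

\bibitem{gsw} J. Garg, E. Sharma, and X. Wu. Proportional and Pareto-optimal allocation of chores with subsidy. arXiv preprint, 2025.

\bibitem{goko} H. Goko, A. Igarashi, Y. Kawase, K. Makino, H. Sumita, A. Tamura, Y. Yokoi, and M. Yokoo. A fair and truthful mechanism with limited subsidy. \emph{Games and Economic Behavior}, 144, 2024.

\bibitem{halpernshah} D. Halpern and N. Shah. Fair division with subsidy. In \emph{Symposium on Algorithmic Game Theory (SAGT)}, 2019.

\bibitem{hw} G. H. Hardy and E. M. Wright. \emph{An Introduction to the Theory of Numbers}. Oxford University Press, sixth edition, 2008.

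\bibitem{kakutani} S. Kakutani. A generalization of Brouwer's fixed point theorem. \emph{Duke Mathematical Journal}, 8(3), 1941.

\bibitem{kawase} Y. Kawase, K. Makino, H. Sumita, A. Tamura, and M. Yokoo. Towards optimal subsidy bounds for envy-freeable allocations. In \emph{AAAI Conference on Artificial Intelligence}, 2024.

\bibitem{klein} N. Klein Elmalem, H. Aziz, R. Gonen, X. Huang, K. Kimura, I. Saha, E. Segal-Halevi, Z. Sun, M. Suzuki, and M. Yokoo. Whoever said money won't solve all your problems? Weighted envy-free allocation with subsidy. In \emph{Workshop on Computational Social Choice (COMSOC)}, 2025.

\bibitem{lltz} Z. Lin, S. Liu, B. Tao, and S. Zhou. Almost envy-freeness for additive mixed manna with entitlements: Deterministic and randomized guarantees. arXiv:2609.02724, 2026.

\bibitem{mahara} R. Mahara. Existence of fair and efficient allocation of indivisible chores. arXiv:2507.09544, 2025.

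\bibitem{myerson} R. B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6(1), 1981.

\bibitem{narayan} V. V. Narayan, M. Suzuki, and A. Vetta. Two birds with one stone: Fairness and welfare via transfers. In \emph{Symposium on Algorithmic Game Theory (SAGT)}, 2021.

\bibitem{orlin} J. B. Orlin. Improved algorithms for computing Fisher's market clearing prices. In \emph{ACM Symposium on Theory of Computing (STOC)}, 2010.

\bibitem{pv} S. Panchapakesan and R. Vaish. Best-of-both-worlds fair division via subsidies. arXiv:2610.14994, 2026.

\bibitem{schrijver} A. Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{st} D. B. Shmoys and \'E. Tardos. An approximation algorithm for the generalized assignment problem. \emph{Mathematical Programming}, 62, 1993.

\bibitem{suksompong} W. Suksompong. Weighted fair division of indivisible items: A review. \emph{Information Processing Letters}, 187, 2025.

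\bibitem{teh} N. Teh. Weighted fair division of indivisible mixed manna. arXiv:2609.01580, 2026.

\bibitem{wzz} X. Wu, C. Zhang, and S. Zhou. One quarter each (on average) ensures proportionality. In \emph{Conference on Web and Internet Economics (WINE)}, 2023.

\end{thebibliography}
\end{document}
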